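# Shortening Linear Optical Unitaries with a Fixed Number of Extra Waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every layer of phase-shifters in a programmable interferometer adds length and loss, so it matters how few layers suffice for an arbitrary unitary on $m$ modes. The Bell–Walmsley scheme uses $m+2$, and counting parameters shows that no circuit on $m$ waveguides can use fewer than $m+1$. Here we show that both numbers can be beaten by adding a number of empty waveguides which does not depend on $m$. The resulting circuit is exactly universal and returns the extra waveguides to vacuum, so it needs no attenuation or post-selection. With $a\le m$ extra waveguides it saves $\Omega(a)-O(1)$ layers, which is optimal up to the constants. A saving of the same order holds when beam-splitter layers are counted as well. The constants are large, and the circuit requires waveguide crossings.

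## I. Introduction

Photonic quantum computers, boson samplers and optical neural networks rely on interferometers that can be programmed to apply any unitary to $m$ modes of light. The triangular mesh of Reck et al. [1] does this with Mach–Zehnder interferometers (MZIs), and the rectangular mesh of Clements et al. [2] does it in only $m$ layers of MZIs. Bell and Walmsley [3] showed that the rectangular mesh can be built from symmetric MZIs (sMZIs), whose two phase-shifters lie side by side, as was already known for the triangular mesh [4,5]. Including one layer at the input and one at the output, their scheme has $m+2$ layers of phase-shifters.

On $m$ waveguides there is almost no room for improvement, since at least $m+1$ layers are needed. Circuits near this limit have been studied numerically [6,7], and an exact construction with Fourier transforms uses $2m+5$ layers [8]. Additional ports have been used to embed non-unitary matrices [9,10], but those circuits still have about $m$ layers or more. In qubit circuits, workspace greatly reduces the depth or query cost of implementing a unitary [11–13]. However, each workspace qubit doubles the dimension, which in optics is the number of waveguides. Those results therefore do not say whether a bounded number of extra waveguides is of any use. To our knowledge, $m+2$ is the best proven layer count on $m+O(1)$ waveguides.

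In this work we lower it. Consider a circuit on $m+a$ waveguides,

$$
T=W_L\Phi_LW_{L-1}\cdots W_1\Phi_1W_0, \tag{1}
$$

where the $W_t$ are fixed unitaries and the $\Phi_t$ are programmable diagonal unitaries. Let $J$ embed the $m$ signal modes in the $m+a$ waveguides. The circuit is *universal* if every $U\in\mathrm U(m)$ has a phase setting with $TJ=JU$. Any state of the signal modes, with any number of photons, is then transformed by $U$, while the other waveguides begin and end in vacuum. Writing $L(m,a)$ for the least number of layers in a universal circuit, we prove that

$$
m+1-a\;\le\;L(m,a)\;\le\;m+95-34\left\lfloor \frac{a}{2^{17}}\right\rfloor \tag{2}
$$

for all $m\ge2$ and $0\le a<1024\,m$. This has three consequences.

- For every $m>384$, the same $3\cdot2^{17}$ extra waveguides give a universal circuit with $m-7$ layers.
- Widening the circuit by any fixed fraction shortens it by a fixed fraction, for large $m$.
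- The best possible saving over the Bell–Walmsley scheme lies between $a/3856-127$ and $a+1$ layers.

The construction uses a cell of fixed size which, helped by a bundle of empty waveguides, implements a unitary faster than a mesh can. The cell is assembled from known tools of quantum computation. The new step is to cut a rectangular mesh along its diagonal and run a bundle down the cut, so that a fixed amount of workspace shortens the whole circuit, however large it is.

Section II gives a test for the universality of a network of cells, and Section III constructs the fast cell. Section IV lays out the circuit, and Section V removes its external phase-shifts and proves Eq. (2). Section VI treats circuits made only of sMZIs and phase-shifters, and Section VII concludes.

## II. Universal Networks of Cells

A *cell* is a set of adjacent modes to which an arbitrary unitary can be applied. Consider a network of cells $C_1,\dots,C_F$, listed in the order in which they act. We use the following test.

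*Suppose that a permutation can be chosen within each cell so that the whole network reverses the order of the $m$ modes. Then every $U\in\mathrm U(m)$ can be written as*

$$
U=G_F\cdots G_1D, \tag{3}
$$

*where $G_f$ is a unitary acting only on $C_f$ and $D$ is a diagonal unitary.*

This is the connection between sorting networks and the Bruhat decomposition used by Goubault de Brugière et al. [14]. We include the argument for cells of any size.

First we check that the network sorts every list if each cell sorts its own entries. By the zero–one principle [15], it is enough to consider strings of zeros and ones. Let $S(l)$ be the number of ones among the first $l$ entries. Sorting the cell $\{i+1,\dots,j\}$ changes $S(l)$ only for $i<l<j$, where it becomes

$$
\max\{S(i),\;S(j)-(j-l)\}.
$$

This expression is monotone in $S$, and no rearrangement within the cell gives a smaller value.

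Take any string $x$, and let $y$ have the same entries with all its ones first, so that $S_x\le S_y$. In each cell, sort $x$ and apply the given permutation to $y$. The inequality $S_x\le S_y$ is preserved at every step. At the end $y$ has all its ones last, and hence so does $x$.

The decomposition of $U$ now proceeds as follows.

1. Use Gaussian elimination to write $U=BPB'$, where $B$ and $B'$ are invertible upper triangular matrices and $P$ is a permutation matrix.
2. Label each input by its destination under $P$ and sort the labels with the network. This gives $P=\sigma_F\cdots\sigma_1$, where $\sigma_f$ permutes only $C_f$.
3. Set $B_F=B$. For $f=F$ down to $1$:
   - Form $B_f\sigma_f$, which is upper triangular except within the diagonal block $C_f$.
   - Take a QR decomposition of that block to obtain $B_f\sigma_f=G_fB_{f-1}$, with $G_f$ a unitary on $C_f$ and $B_{f-1}$ upper triangular.

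After Step 3 we have $U=G_F\cdots G_1B_0B'$. The matrix $D=B_0B'$ is both unitary and upper triangular, so it is diagonal. This proves Eq. (3).

## III. The Fast Cell

Let $n=2^\nu$. Choose a positive integer $p$, a real number $\mu$ and an odd integer $g$ such that

$$
\mu^p\ge n^2\,p!,\qquad g\ge\frac{\pi}{2}\sqrt{\mu n}. \tag{4}
$$

We show that *any unitary on at most $n$ modes can be implemented exactly in $q=g+1$ phase layers, using at most $2n^2$ extra waveguides which are returned to vacuum.* Smaller unitaries can be padded with the identity, so we take $U\in\mathrm U(n)$.

The ingredients are flattening by random phases and a Hadamard transform [16], linear combinations of unitaries [17], and oblivious amplitude amplification [18]. Similar square-root scalings appear in Refs. [11,19], and we claim no novelty for this one.

We begin by making all the matrix elements small. Let $H$ be the $n\times n$ Walsh–Hadamard matrix, let $Z=\mathrm{diag}(z_1,\dots,z_n)$ have independent uniformly random phases, and put $V=HZU$. Each element of $V$ has the form $\sum_lc_lz_l$ with $\sum_l|c_l|^2=1/n$. The multinomial theorem gives

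$$
\mathbb E\Big|\sum_lc_lz_l\Big|^{2p}
=\sum_{\kappa_1+\dots+\kappa_n=p}\left(\frac{p!}{\kappa_1!\cdots\kappa_n!}\right)^{2}\prod_l|c_l|^{2\kappa_l}
\le\frac{p!}{n^p}.
$$

By Eq. (4), the expectation of $\sum_{j,k}|V_{jk}|^{2p}$ is at most $(\mu/n)^p$. Some choice of $Z$ therefore satisfies

$$
|V_{jk}|\le\sqrt{\mu/n}\qquad\text{for all }j,k. \tag{5}
$$

Next we implement an attenuated copy of $V$ with one phase layer. Set $\theta=\pi/(2g)$ and $\zeta_{jk}=n\sin\theta\,V_{jk}$. Equations (4) and (5) give $|\zeta_{jk}|\le\theta\sqrt{\mu n}\le1$. Take $2n^2$ waveguides labelled $(j,k,\pm)$, and define a circuit $A$ in three steps.

1. For each $k$, apply a Walsh–Hadamard transform to the $2n$ waveguides with second label $k$. Signal mode $k$ enters at its first port, and so is split equally among them.
2. Apply the phase $\arg\zeta_{jk}\pm\arccos|\zeta_{jk}|$ to waveguide $(j,k,\pm)$.
3. For each $j$, apply a Walsh–Hadamard transform to the $2n$ waveguides with first label $j$. A fixed permutation routes its first output port to signal mode $j$.

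The amplitude from signal mode $k$ to signal mode $j$ is $2\zeta_{jk}/(2n)$. If $E$ embeds the $n$ signal modes in the $2n^2$ waveguides, then

$$
E^\dagger AE=\sin\theta\,V. \tag{6}
$$

Only Step 2 depends on $U$. Thus $A$ contains one phase layer, as does $A^\dagger$.

Finally we remove the attenuation. Since $V$ is unitary, Eq. (6) implies

$$
AE=\sin\theta\,EV+\cos\theta\,Y,
$$

where $Y$ is an isometry with $E^\dagger Y=0$. Define $X_\alpha=\sin\alpha\,EV+\cos\alpha\,Y$, so that $AE=X_\theta$ and $X_\theta^\dagger X_\beta=\cos(\theta-\beta)I$. The fixed reflection $R=I-2EE^\dagger$ satisfies

$$
RX_\alpha=X_{-\alpha},\qquad
-ARA^\dagger X_\beta=(2X_\theta X_\theta^\dagger-I)X_\beta=X_{2\theta-\beta}.
$$

Each application of $-ARA^\dagger R$ therefore increases $\alpha$ by $2\theta$, and

$$
(-ARA^\dagger R)^{(g-1)/2}AE=X_{\pi/2}=EV. \tag{7}
$$

This uses $g$ phase layers and leaves all the light in the signal modes. Applying $H$ and one more phase layer gives $Z^\dagger HV=U$, as required.

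For explicit numbers, take $n=256$, $p=12$ and $\mu=13.5$. Then

$$
n^2p!<3.14\times10^{13}<3.66\times10^{13}<\mu^p,\qquad \frac\pi2\sqrt{\mu n}<92.4,
$$

so $g=93$ satisfies Eq. (4). A cell of up to 256 modes thus takes $q=94$ layers and a bundle of $2^{17}$ extra waveguides. By Markov's inequality, a random $Z$ satisfies Eq. (5) with probability greater than $1/8$.

## IV. The Sheared Scheme

Suppose that any cell of at most $2b$ modes can be implemented in $q\le b$ layers using one bundle. We lay out a universal network using $r\ge1$ bundles, where

$$
s=m-rb\ge1.
$$

Positions are numbered $1$ to $m$ from the top, not counting the bundles. Time is measured in phase layers, and *round* $u$ consists of layers $(u-1)q+1$ to $uq$.

The upper $rb$ modes form the *register*. It is divided into $r$ slots of $b$ modes, numbered $\rho=1,\dots,r$ from the bottom. The lower $s$ modes form the *stream*, with single-mode slots numbered $j=1,\dots,s$ from the top. These are grouped into $K=\lceil s/q\rceil$ batches, where batch $k$ contains slots $(k-1)q+1$ to $\min(kq,s)$. Slots are bookkeeping labels, and they change position only in the crossing cells defined below.

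The stream and the register each have their own rectangular mesh. Both meshes are cut along a diagonal into an early and a late part. Between the two parts, the register passes through the stream. With the delay

$$
\ell=(r+1)q-1,
$$

the cells are as follows.

1. **Stream cells.** For $1\le t\le s$ and $1\le i<s$ with $t\equiv i\pmod 2$, a two-mode cell joins stream slots $i$ and $i+1$. It lasts one layer.
   - If $t\le i$, it is *early*. It acts in layer $t$ at positions $rb+i$ and $rb+i+1$.
   - Otherwise it is *late*. It acts in layer $t+\ell$ at positions $i$ and $i+1$.
2. **Register cells.** For $1\le u\le r$ and $1\le\rho<r$ with $u\equiv\rho\pmod2$, a fast cell joins register slots $\rho$ and $\rho+1$.
   - If $u\le\rho$, it is early. It acts in round $u$ at positions $(r-\rho-1)b+1$ to $(r-\rho+1)b$.
   - Otherwise it is late. It acts in round $K+u$, at those positions increased by $s$.
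3. **Crossing cells.** For $1\le k\le K$ and $1\le\rho\le r$, a fast cell $(k,\rho)$ joins batch $k$ and register slot $\rho$ in round $k+\rho$. The register slot enters above the batch and leaves below it.

Before crossing $(k,\rho)$, the register slot has moved down by $(k-1)q$ positions and the batch has moved up by $(\rho-1)b$. With $h=(r-\rho)b+(k-1)q$, the slot occupies positions $h+1$ to $h+b$, and the batch begins at $h+b+1$. The cell therefore acts on adjacent modes, and it has at most $b+q\le2b$ of them.

We next check the timing. An early stream cell on slot $j$ has $t\le i\le j$. A late one has $t\ge i+2\ge j+1$, by parity. For a slot in batch $k$ we have $j\le kq$ and

$$
j+1+\ell\;\ge\;(k-1)q+2+\ell\;=\;(k+r)q+1.
$$

The same parity argument applies to the register, giving the following schedule.

| Slot | Early cells | Crossing cells | Late cells |
|---|---|---|---|
| Stream slot in batch $k$ | by the end of round $k$ | rounds $k+1,\dots,k+r$ | from round $k+r+1$ |
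| Register slot $\rho$ | by the end of round $\rho$ | rounds $\rho+1,\dots,\rho+K$ | from round $\rho+K+1$ |

Now list the early cells in the order of their meshes, then the crossing cells by increasing $k+\rho$, and then the late cells in the order of their meshes. Two successive cells at any position share a slot, namely the one that the first cell leaves there. By the table, they act in the listed order and do not overlap in time. The timed circuit is therefore the product of the listed cells.

Bundle $\rho$ serves the crossing cells $(k,\rho)$ and the register cells on slots $\rho,\rho+1$. All of these involve slot $\rho$, so no two are simultaneous. Each returns the bundle to vacuum, and hence $r$ bundles suffice.

To apply the test of Section II, choose the following permutations.

- Every stream cell exchanges its two modes.
- Every register cell exchanges its two blocks, keeping the order within each.
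- Every crossing cell exchanges its block and its batch, keeping the order within each, except that the cells $(1,\rho)$ also reverse their blocks.

A rectangular mesh of $s$ layers in which every cell swaps reverses $s$ items. Indeed, each item moves one step per layer until it reaches an edge, waits for one layer, and turns back, so item $j$ finishes at $s+1-j$. Cutting the mesh does not change this, because early cells precede late cells on every slot.

The stream is thus reversed, and so is the order of the register blocks. Each block is also reversed internally exactly once, and the register finishes below the stream. Altogether the $m$ modes are reversed, so Eq. (3) holds for every $U$.

The last stream cell finishes by layer $s+\ell$. The last fast cell finishes by layer $(K+r)q\le s+\ell$. The network therefore fits within

$$
N=s+\ell=m-rb+(r+1)q-1 \tag{8}
$$

layers.

## V. Absorbing the External Phase-Shifts

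So far a stream cell has been an arbitrary element of $\mathrm U(2)$. We must realise it with a single phase layer, using an sMZI

$$
M=e^{i\Sigma}\begin{pmatrix}\sin\delta&\cos\delta\\ \cos\delta&-\sin\delta\end{pmatrix}, \tag{9}
$$

whose internal phases are $\Sigma\pm\delta$. Every element of $\mathrm U(2)$ is such a matrix multiplied on both sides by diagonal unitaries. We remove these diagonal factors by the method of Bell and Walmsley [3], extended to include the fast cells.

Give a phase-shifter to every position that is not occupied by a cell in a given layer. For the moment, regard each fast cell as acting entirely in the first layer of its round, with free phase-shifts on its modes in the other layers. Equation (3) becomes

$$
U=D_N\Lambda_ND_{N-1}\cdots D_1\Lambda_1D_0. \tag{10}
$$

Here the $D_t$ are diagonal unitaries, and each $\Lambda_t$ is a direct sum of sMZIs, fast-cell unitaries and single-mode phases.

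No pair of positions carries an sMZI in two consecutive layers. Two such sMZIs would act on the same slots with no crossing between them, so both would be early or both late. Their layer numbers would then have equal parity, a contradiction.

The interior diagonal matrices can now be removed.

1. For $t=1$ to $N-1$, write $D_t=\mathrm{diag}(d_1,\dots,d_m)$ as a product $D_t^+D_t^-$ of diagonal unitaries:
   - Give the two factors first entries $1$ and $d_1$, respectively.
   - If layer $t$ has no sMZI at positions $i,i+1$, let the ratio of entries $i+1$ and $i$ be $d_{i+1}/d_i$ in $D_t^-$ and $1$ in $D_t^+$.
   - Otherwise let this ratio be $1$ in $D_t^-$ and $d_{i+1}/d_i$ in $D_t^+$.
2. Absorb $D_t^-$ into $\Lambda_t$ and $D_t^+$ into $\Lambda_{t+1}$. Each factor has equal entries on the two modes of every sMZI that it meets, so it only changes $\Sigma$. Fast cells and single-mode phases absorb any diagonal factor.
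3. For each fast cell, merge the phases on its modes during the rest of its round into its unitary. Implement the result as in Section III.

Only $D_0$ and $D_N$ remain, and each takes one layer. All the beam-splitters, Hadamard transforms, reflections and connections to bundles are independent of $U$, and together they make up the $W_t$ of Eq. (1). We have obtained a universal circuit with $r$ bundles and

$$
L=N+2=m+q+1-r(b-q) \tag{11}
$$

phase layers.

Take $b=128$, $q=94$ and $r=\lfloor a/2^{17}\rfloor$. The condition $a<1024\,m$ ensures that $rb<m$. For $r\ge1$, Eq. (11) is the upper bound in Eq. (2). For $r=0$, that bound follows from the $m+2$ layers of Ref. [3].

The phases can be found efficiently. There are $O(m^2)$ cells of bounded size, and each step of Section II that updates $B_f$ costs $O(m)$ operations. Including the Gaussian elimination and the random choices of $Z$, the expected cost is $O(m^3)$ operations in exact arithmetic.

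The lower bound in Eq. (2) comes from counting parameters. The common phases of the $L$ layers combine into a single phase, so the matrices $J^\dagger TJ$ form a smooth image of a torus of dimension $L(m+a-1)+1$. This image can contain the $m^2$-dimensional group $\mathrm U(m)$ only if

$$
L(m+a-1)\ge m^2-1.
$$

For $m\ge2$ we have

$$
(m-a)(m+a-1)=m^2-m-a(a-1)<m^2-1,
$$

and so $L\ge m+1-a$. This completes the proof of Eq. (2).

## VI. Designs Using Only Symmetric MZIs

Equation (2) counts phase layers, and the fast cell has fixed transformations that are deeper than those in the Bell–Walmsley mesh. We now show that the saving is not due to leaving these uncounted.

Define a *column* to be a layer of disjoint sMZIs, with a single phase-shifter on each remaining waveguide. Only fixed permutations of waveguides are allowed between columns. A column contains one phase layer and at most two layers of balanced beam-splitters. The Bell–Walmsley scheme has $m+2$ columns.

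*There are absolute constants $c,C>0$ such that, for all $m\ge2$ and $a\le m$, a universal circuit on $m+a$ waveguides exists with at most $m+C-ca$ columns.*

To see this, note that Eq. (9) with $\Sigma=0$ and $\delta=\pi/4$ is the two-mode Hadamard matrix. A Walsh–Hadamard transform on $2^\nu$ modes therefore takes $\nu$ columns. The circuit $A$, or its inverse, takes $2(\nu+1)+1$ columns, and each reflection $\pm R$ takes one. The final $H$ and $Z^\dagger$ take $\nu+1$. The fast cell thus fits within

$$
q'=g(2\nu+4)+\nu+1
$$

columns.

Equation (4) holds with $p=2\nu$, $\mu=4\nu$ and an odd $g\le\pi\sqrt{\nu n}+2$, since $n^2=2^p$ and $p!\le p^p$. Hence $q'=O(\nu^{3/2}\sqrt n)$, and we can fix $n$ so that $q'<b=n/2$. For example, $n=2^{22}$ gives $q'<1.5\times10^6<2^{21}$.

Sections IV and V now apply with columns in place of layers and $q'$ in place of $q$. Taking $r=\lfloor a/(2n^2)\rfloor$, the number of columns is at most

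$$
m+q'+1-r(b-q')\;\le\;m+b+1-\frac{b-q'}{2n^2}\,a.
$$

When $r=0$, the Bell–Walmsley scheme already meets this bound. This proves the claim.

For a sufficiently large fixed $a$ and all large $m$, the circuit therefore has both fewer phase layers and fewer beam-splitter layers than the Bell–Walmsley scheme. The lower bound of Section V applies to columns too, so the order of the saving is again optimal.

## VII. Conclusions

We have shown that an arbitrary unitary on $m$ modes can be implemented exactly with fewer than $m+1$ phase layers on $m+O(1)$ waveguides. More generally, $a\le m$ extra waveguides save a number of layers proportional to $a$, up to an additive constant, and no circuit can save more than $a+1$. Outside the fast cells, the circuit consists of the same nearest-neighbour sMZIs and single phase-shifters as the Bell–Walmsley scheme.

The result is asymptotic. The constants are far too large for present devices, the components are assumed ideal, and the fast cells need waveguide crossings whose length and loss we have not counted. We also do not determine $L(m,0)$, which is $m+1$ or $m+2$. Any smaller cell that handles $2b$ modes in fewer than $b$ layers can be substituted directly into Eq. (11). It would be interesting to know how few extra waveguides suffice to beat $m+2$, and where the true saving per waveguide lies between $1/3856$ and one layer.
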